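# A short proof of Loebl's chord-diagram formula for the colored Jones function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loebl expressed the colored Jones function of a knot as a sum of defected $q$-chromatic functions of chord diagrams. We prove this formula directly from the $R$-matrix definition. The proof consists of a left-to-right count of colored chords, a calculation at one crossing, and a telescoping sum. We also correct two slips in the printed statement and show that both corrections are necessary.

## 1. Previous proofs and what is new

The main theorem of Loebl's paper is [L, Theorem 10]; all references are to the arXiv version. Loebl obtains it by reinterpreting a theorem of Garoufalidis and Loebl [GL], quoted as [L, Theorem 12]. The work lies in that theorem. Its proof:

1. applies the cycle expansion of Lin and Wang [LW] to the $n$-cable of the diagram;
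2. contracts the arc graph of the cable;
3. compares the excess number of each cycle family with that of the flow beneath it;
4. encodes the lifts of a flow by colored "flow configurations".

The same construction gives the flow formula of [GL], which is (7) below. Kaiser and Mishra [KM] later derived the flow formula from the $R$-matrix and extended it to links. Theirs is the most direct earlier route I know, but it does not treat the chord-diagram formula.

What is new here is a complete proof of the chord-diagram formula in three short lemmas. It applies to every knot diagram and every $n$. It needs no cabling, lifting of flows, comparison of excess numbers, or braid presentation. Its only input from knot theory is the definition of the invariant, and the flow formula follows as a by-product.

The idea of starting from the $R$-matrix, and the correspondence between states and flows, are in [KM]. Sweeping a chord diagram from left to right is a standard method (compare [F]). The first sum in Lemma 1 occurs, with a longer proof, in [L, §2.4]. Lemma 3 is a gauge transformation using Alexander's numbering of regions; it does the job of the planar intersection argument in [LW]. Everything we need from these sources is proved below.

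## 2. The statement

Write $(m)_t=1+t+\dots+t^{m-1}$, and let $\binom mk_t$ be the corresponding Gaussian binomial coefficient.

### Diagrams

Take an oriented knot diagram with $r\ge1$ crossings. Number its arcs $a_1,\dots,a_r$ along the orientation, so that $a_v$ ends by passing under crossing $v$. Any arc may be chosen as $a_r$. Let $\epsilon_v=\pm1$ be the sign of crossing $v$, and let $\omega=\sum_v\epsilon_v$ be the writhe.

Open the diagram at a point of $a_r$ just before crossing $r$, by placing that point at infinity. Draw the resulting long diagram $K$ *upright*, as in [BV]: both ends, and both strands at every crossing, point upward.

The crossings cut $K$ into *segments*. Let $\rho(x)\in\mathbb Z$ be the signed number of counterclockwise turns of the tangent along the segment $x$. Put
$$\operatorname{rot}(K)=\sum_x\rho(x),\qquad \delta(K,n)=\tfrac n2\bigl(\operatorname{rot}(K)-\omega\bigr).$$
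Thus $\operatorname{rot}(K)$ is the signed number of closed Seifert circles of $K$. This is the number used in [L] when $K$ is closed on the left.

### Flows

The *arc graph* has vertices $1,\dots,r$. Two edges leave each vertex $u$:

- a blue edge $e_u^b$ to $u+1\pmod r$;
- a red edge $e_u^r$ to the vertex $v$ whose arc $a_v$ passes over crossing $u$.

The edges entering $v$ are ordered by where they meet $a_v$, so the blue edge comes first. For an edge $e$ entering $v$, let $\operatorname{rot}(e)$ be the sum of $\rho$ along $a_v$ from that meeting point onward.

A *flow* $f\in\mathcal F(G_K)$ assigns nonnegative integers to the edges, has equal inflow and outflow at each vertex, and vanishes on every edge incident with $r$. Put
$$b_v=f(e_v^b),\qquad k_v=f(e_v^r),\qquad p_v=\sum_{e<e_v^r}f(e),$$
where the last sum is over the earlier edges with the same head as $e_v^r$. The flow is *bounded by $n$* if $b_v+k_v\le n$ for all $v$. Set
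$$\operatorname{rot}(f)=\sum_e f(e)\operatorname{rot}(e),\qquad \delta(f)=\sum_v\epsilon_vb_vp_v-\operatorname{rot}(f).$$

Let $f_b^\pm$ and $f_r^\pm$ be the sums of $b_v$ and of $k_v$ over the crossings of sign $\pm$. Loebl's coefficient is the Laurent polynomial
$$Z_{n,f}=t^{\delta(f)}\,t^{n(f_b^--f_b^+)}(1-t)^{f_r^-}(1-t^{-1})^{f_r^+}\prod_{v:\,\epsilon_v=+1}\Bigl(t^{k_vb_v}\prod_{j=0}^{k_v-1}t^{-(n-1-p_v-j)}\Bigr).$$
The number $p_v+j$ is his $|P(f,e)|$ for the $(j+1)$st copy $e$ of $e_v^r$.

### Chord diagrams

For $v=1,\dots,r-1$ in turn, place the following points on a line from left to right:

- $k_u$ *starting points* for each red edge $e_u^r$ entering $v$, taking these edges in order;
- then a block $T_v$ of $k_v$ *terminal points*.

Let $\Delta(K,f)$ be the set of perfect matchings that join each starting point by a chord to a later terminal point.

The *collection of intervals* of $D\in\Delta(K,f)$ records, for each starting point, only the block in which its chord ends. The number of diagrams with the same collection as $D$ is $\deg(D)=\prod_v k_v!$.

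A coloring $\gamma:D\to\{0,\dots,n-1\}$ is *proper* if crossing or nested chords receive different colors. For a chord $c$, define:

- $P(D,c)$, the set of chords that encircle the starting point of $c$;
- $Q(D,c)$, the set of chords that encircle the whole block in which $c$ ends.

Let $\operatorname{def}_1(c)$ and $\operatorname{def}_2(c)$ count the chords of color less than $\gamma(c)$ in $P(D,c)$ and $Q(D,c)$, respectively. The *defected chromatic function* is
$$M_t^{\rm def}(D,n)=\sum_{\gamma\text{ proper}}\ \prod_{c\in D}t^{\gamma(c)-\operatorname{def}_1(c)-\operatorname{def}_2(c)}.$$

Let $J_n$ be the zero-framed colored Jones polynomial for the $(n+1)$-dimensional representation, normalized to be $1$ on the unknot.

> **Theorem (Loebl).** For every knot diagram and every $n\ge1$,
> $$J_n(K)(t)=t^{\delta(K,n)}\sum_{f\in\mathcal F(G_K)}Z_{n,f}(t)\sum_{D\in\Delta(K,f)}\frac{M_t^{\rm def}(D,n)}{\deg(D)}.$$
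> Only flows bounded by $n$ contribute.

The definitions of $\delta(K,n)$ and $Q(D,c)$ contain the two corrections. Section 4 explains them.

## 3. The proof

### The definition of $J_n$

We recall the Reshetikhin–Turaev definition ([RT]; see also [O, Chapter 4]). Put $t=q^2$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. The representation has a basis $w_0,\dots,w_n$ with
$$Hw_i=(2i-n)w_i,\qquad Ew_i=[n-i]w_{i+1},\qquad Fw_i=[i]w_{i-1}.$$
A segment $x$ acts by $q^{-\rho(x)H}$. A crossing of sign $\epsilon$ acts on (over strand) $\otimes$ (under strand) by $R^\epsilon$, where
$$R=q^{H\otimes H/2}\sum_{k\ge0}q^{\binom k2}(q-q^{-1})^k\,\frac{E^k\otimes F^k}{[k]!},$$
$$R^{-1}=\Bigl(\sum_{k\ge0}q^{-\binom k2}(q^{-1}-q)^k\,\frac{E^k\otimes F^k}{[k]!}\Bigr)q^{-H\otimes H/2}.$$
The long diagram acts by a scalar, and $J_n$ is that scalar multiplied by the framing correction $q^{-\omega n(n+2)/2}$.

Compute the scalar on $w_0$. It is a sum over *states*. A state labels the segments by numbers $s(x)\in\{0,\dots,n\}$, with label $0$ at both ends. At each crossing the over label rises from $p$ to $p+k$ and the under label falls from $b+k$ to $b$, for some $k\ge0$.

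States are the same as flows bounded by $n$. Given a state, put the numbers $b$ and $k$ of each crossing on its blue and red edges. The last label of an arc is its first label plus the rises along it, which is the conservation law. Crossing $r$ has incoming under label $0$. The labels on $a_r$ are nondecreasing and end at $0$. Hence all edges incident with $r$ carry $0$.

Conversely, given a bounded flow, label each segment of $a_v$ by the total flow that has entered $a_v$ so far. This recovers the state. It also shows that $p=p_v$ at crossing $v$, and that $\sum_x\rho(x)s(x)=\operatorname{rot}(f)$.

Write $R_v$ for the matrix entry at crossing $v$. The definition now reads
$$J_n=q^{\,n\operatorname{rot}(K)-\omega n(n+2)/2}\sum_{f\text{ bounded by }n}t^{-\operatorname{rot}(f)}\prod_{v=1}^rR_v. \tag{1}$$

### Step 1: sweep the chords

**Lemma 1.** *If $f$ is bounded by $n$, then*
$$\sum_{D\in\Delta(K,f)}\frac{M_t^{\rm def}(D,n)}{\deg(D)}=\prod_{v=1}^r m_v,\qquad m_v=\binom{b_v+k_v}{k_v}_{t^{-1}}\prod_{j=0}^{k_v-1}(n-p_v-j)_t. \tag{2}$$
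*Otherwise the left side is zero.*

*Proof.* Permuting the chord ends within a block changes neither properness nor the defects. The left side is therefore a sum over properly colored collections of intervals, each counted once.

Build such a collection from left to right, and let $S$ be the set of colors of the currently open chords. Properness says exactly that each new chord receives a color outside $S$.

By conservation and induction along the line, $p_v+j$ chords are open just before the $(j+1)$st starting point of $e_v^r$. Likewise, $b_v+k_v$ are open just before $T_v$ and $b_v$ just after it. None remain at the end, since $b_{r-1}=0$. If some $b_v+k_v>n$, there is no proper coloring. Otherwise there are two kinds of step.

*At a starting point*, we choose a color $i\notin S$. Its exponent $i-\#\{i'\in S:i'<i\}$ is the number of available colors below $i$. The choices therefore have total weight
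$$1+t+\dots+t^{n-|S|-1}=(n-|S|)_t.$$

*At the block $T_v$*, we choose the set $A\subseteq S$ of the $k_v$ colors whose chords end. The choices have total weight
$$\sum_A t^{-\#\{(i,i')\in A\times(S\setminus A)\,:\,i'<i\}}=\binom{|S|}{k_v}_{t^{-1}}.$$
This is the classical inversion formula: splitting the sum according to whether $\max S\in A$ gives the $q$-Pascal recurrence.

Both totals depend only on $|S|$, which is independent of the earlier choices. So they multiply, giving (2). Note that $m_r=1$. ∎

### Step 2: compare the weights at one crossing

Put $L_v=\sum_{j=0}^{k_v-1}(n-1-p_v-j)$. Grouping the factors of $Z_{n,f}$ by crossings gives
$$Z_{n,f}=t^{-\operatorname{rot}(f)}\prod_{v=1}^r z_v,\qquad
z_v=\begin{cases}t^{-b_v(n-p_v)+b_vk_v-L_v}\,(1-t^{-1})^{k_v},&\epsilon_v=+1,\\[2pt] t^{\,b_v(n-p_v)}\,(1-t)^{k_v},&\epsilon_v=-1.\end{cases} \tag{3}$$

**Lemma 2.** *For every state and every crossing $v$,*
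$$R_v=z_v\,m_v\,q^{\epsilon_vn^2/2+(k_v+\epsilon_vn)(b_v-p_v)}. \tag{4}$$

*Proof.* Drop the subscript $v$. Since $[i]=q^{1-i}(i)_t=q^{i-1}(i)_{t^{-1}}$, we have
$$\frac{E^k\otimes F^k}{[k]!}\,(w_p\otimes w_{b+k})=q^{bk-L}\,m\;w_{p+k}\otimes w_b.$$
Also
$$(q^\epsilon-q^{-\epsilon})^k=q^{\epsilon k}(1-t^{-\epsilon})^k,\qquad L+\tbinom k2+k=k(n-p).$$
Hence the matrix entry is $zm$ times a power of $q$. For $\epsilon=+1$ the exponent is
$$\tfrac12(2p+2k-n)(2b-n)+(k+2b)(n-p)-bk=\tfrac{n^2}2+(k+n)(b-p).$$
For $\epsilon=-1$ it is
$$-\tfrac12(2p-n)(2b+2k-n)-(k+2b)(n-p)+bk=-\tfrac{n^2}2+(k-n)(b-p).\qquad∎$$

### Step 3: the discrepancy telescopes

**Lemma 3.** *For every state,*
$$\sum_{v=1}^r(k_v+\epsilon_vn)(b_v-p_v)=0. \tag{5}$$

*Proof.* Close the diagram without adding crossings. Let $h(x)$ be its winding number about the region immediately to the left of the segment $x$, and put
$$\phi(x)=n\,h(x)s(x)-\tfrac12s(x)^2.$$
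At each crossing, take the sum of $\phi$ over the two outgoing segments minus its sum over the two incoming segments.

The quadratic term contributes
$$-\tfrac12\bigl((p+k)^2+b^2-p^2-(b+k)^2\bigr)=k(b-p).$$

For the linear term, $h$ has a common value $h_0$ on the two right-hand segments and the value $h_0+1$ on the two left-hand segments. The total label is conserved, so the contribution is $n$ times the change in the left-hand label. That label goes from $p$ to $b$ at a positive crossing, and from $b+k$ to $p+k$ at a negative one. The contribution is thus $\epsilon n(b-p)$.

So the summand of (5) is the outgoing minus the incoming value of $\phi$. Each bounded segment occurs once with each sign, and $\phi=0$ on the two ends. ∎

### Proof of the theorem

By (4) and (5),
$$\prod_vR_v=q^{\omega n^2/2}\prod_vz_vm_v.$$
Substituting this into (1) and using (3) gives
$$J_n=t^{\delta(K,n)}\sum_{f\text{ bounded by }n}Z_{n,f}\prod_vm_v. \tag{6}$$
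Lemma 1 replaces $\prod_v m_v$ by the sum over chord diagrams and shows that all other flows contribute zero. ∎

Multiplying out $z_vm_v$ in (6), and using $t^{bk}\binom{b+k}{k}_{t^{-1}}=\binom{b+k}{k}_t$, also gives the flow formula of [GL]:
$$J_n=t^{\delta(K,n)}\sum_{f\text{ bounded by }n}t^{\delta(f)}\prod_v\Biggl(\binom{b_v+k_v}{k_v}_{t^{\epsilon_v}}t^{-\epsilon_vnb_v}\prod_{j=0}^{k_v-1}\bigl(1-t^{-\epsilon_v(n-p_v-j)}\bigr)\Biggr). \tag{7}$$

## 4. An example and the two corrections

This section is not needed for the proof.

### The figure-eight knot

Read the braid $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$ upward. Close its first strand on the left and its third on the right, leaving the middle strand open. This gives the arc graph of the example in [L]. The crossings, from bottom to top, are $4,3,2,1$.

A flow is determined by two integers $\alpha,\beta\ge0$, and $\operatorname{rot}(f)=\beta-\alpha$:

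| $v$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|
| $\epsilon_v$ | $-$ | $+$ | $-$ | $+$ |
| $(p_v,k_v,b_v)$ | $(0,0,\alpha)$ | $(0,\alpha,\beta)$ | $(\alpha,\beta,0)$ | $(\beta,0,0)$ |

Here $\omega=\operatorname{rot}(K)=0$, so
$$J_n=\sum_{\alpha+\beta\le n}t^{(n+1)(\alpha-\beta)}\binom{\alpha+\beta}{\alpha}_t\ \prod_{j=0}^{\alpha-1}(1-t^{j-n})\prod_{j=0}^{\beta-1}(1-t^{n-\alpha-j}).$$
This gives the known values
$$J_1=t^2-t+1-t^{-1}+t^{-2},$$
$$J_2=t^6-t^5-t^4+2t^3-t^2-t+3-t^{-1}-t^{-2}+2t^{-3}-t^{-4}-t^{-5}+t^{-6}.$$

### The set $Q(D,c)$

The printed definition in [L] takes the chords that encircle both the terminal point of $c$ and some later starting point. This agrees with ours unless two nonempty terminal blocks are adjacent. Our version is the one that corresponds to the flow configurations in Loebl's proof [L, §2.5], which record the chords remaining open after each block.

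Read literally, the printed definition makes the formula false. In the example take $n=2$. The only bounded flow affected is $\alpha=\beta=1$. It has two starting points followed by two one-point terminal blocks, so the printed sets $Q(D,c)$ are all empty. Its chord sum becomes $2(1+t)$ instead of $(1+t^{-1})(1+t)$. Since $Z_{2,f}=(1-t)(1-t^{-1})\ne0$, the total is no longer $J_2$.

### The prefactor

The printed exponent is $\frac12\bigl(n^2\omega+n\operatorname{rot}(K)\bigr)$. It equals our $\delta(K,n)$ when $\omega=0$, the zero-framed setting of [GL, §1.2]. In general it makes the right side equal to $t^{n(n+1)\omega/2}J_n$.

For a one-crossing diagram of the unknot, the sum over flows is $1$ and $|\omega|=|\operatorname{rot}(K)|=1$. The printed exponent would therefore give $J_2\ne1$. With the exponent of Section 2, the theorem holds for every writhe.
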